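\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bmoa}{{\rm BMOA}}
\newcommand{\ph}{\varphi}

\numberwithin{equation}{section}

\title[A short proof of Dyakonov's factorization theorem]
{A short proof of Dyakonov's theorem\\ on derivatives of Nevanlinna functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Dyakonov, the $n$th derivative of a Nevanlinna (or Smirnov) function has
the form $gh^{(n)}$, with $h\in\bmoa$ and with $g$ a zero-free Nevanlinna (or outer Smirnov)
function. We derive this from the first-order product rule and one application of the
Cauchy--Schwarz inequality, together with textbook facts about Hardy spaces. Neither
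Fa\`a di Bruno's formula nor the Carleson measure description of $\bmoa$ is needed.
We also identify the ideal hull of these derivatives for every $n$, extending Dyakonov's
result for $n=1$.
\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $\D$ is the open unit disk, $\T$ is its boundary, and $\mathcal H(\D)$ is the space
of functions holomorphic in $\D$. For $X,Y\subset\mathcal H(\D)$, the symbol $X^{(n)}$ denotes
the set of $n$th derivatives of members of $X$ (with $X':=X^{(1)}$), and $X\cdot Y$ the set of
products $fg$ with $f\in X$ and $g\in Y$. We write $H^p$ for the Hardy spaces, and $\bmoa$ for
the space of $H^1$ functions whose boundary values have bounded mean oscillation. By an
{\it ideal space} we mean a linear subspace $X$ of $\mathcal H(\D)$ with $H^\infty\cdot X\subset X$.
The {\it Nevanlinna class} $\cN$ consists of the quotients
\begin{equation}\label{eqn:quot}
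f=u/v,\qquad u,v\in H^\infty,
\end{equation}
in which $v$ has no zeros; requiring $v$ to be outer gives the {\it Smirnov class} $\cN^+$.
See \cite[Chapters II and VI]{G} for all of these spaces.

Cohn \cite{C} (for $n=1$) and Cohn and Verbitsky \cite{CV} showed that
$$(H^p)^{(n)}=H^p\cdot\bmoa^{(n)},\qquad 0<p<\infty.$$
Dyakonov \cite{D} found that, on passing from $H^p$ to $\cN$ or $\cN^+$, one of the two
inclusions fails and the other survives. The surviving one is the main theorem of \cite{D},
and our aim is to give it a simpler proof.

\begin{thm}[Dyakonov]\label{thm:main}
Let $n\ge1$. For every $f\in\cN$ there are a zero-free $g\in\cN$ and an $h\in\bmoa$ with
$f^{(n)}=gh^{(n)}$. If $f\in\cN^+$, then $g$ can be taken to be an outer function in $\cN^+$.
In particular,
$$\cN^{(n)}\subset\cN\cdot\bmoa^{(n)}\quad\text{and}\quad
(\cN^+)^{(n)}\subset\cN^+\cdot\bmoa^{(n)}.$$
\end{thm}

Since $g$ has no zeros and $\bmoa\subset\cN^+\subset\cN$, the following consequence, also
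from \cite{D}, is immediate.

\begin{cor}
For each $n\ge1$, the classes $\cN^{(n)}$, $(\cN^+)^{(n)}$ and $\bmoa^{(n)}$ have the same
zero sets.
\end{cor}

For $n=1$, this should be compared with Kraus's theorem \cite{K} that $(H^\infty)'$ and
$(H^2)'$ have the same zero sets. Applications to Wronskians are given in \cite{DW}.

The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It expands
$(u/v)^{(n)}$ by the formulas of Leibniz and Fa\`a di Bruno. In each term of the resulting
multiindex sum, one factor is singled out (there are two cases) and the others are estimated
pointwise. The term is then handled by both directions of a criterion quoted from the
literature (see, e.\,g., \cite{J}): for $\ph\in\mathcal H(\D)$,
\begin{equation}\label{eqn:carl}
\ph\in\bmoa^{(n)}\iff|\ph|^2(1-|z|)^{2n-1}dA\ \text{ is a Carleson measure},
\end{equation}
where $dA$ is normalized area measure on $\D$.

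We keep Dyakonov's choice $g=v^{-n-1}$, but we never expand a higher derivative. Instead, the
functions $v^{n+1}f^{(n)}$ are generated by a first-order recursion, which visibly keeps them
within a scale of multiplier spaces. The multiindices, the pointwise estimates and the case
distinction all disappear, and so does the appeal to \eqref{eqn:carl}. Apart from
\eqref{eqn:quot}, just two classical facts of function theory are used.

\smallskip
\begin{itemize}
\item[(A)] Each $q\in H^1$ is a product $p_1p_2$ of two $H^2$ functions with
$\|p_1\|_{H^2}\|p_2\|_{H^2}=\|q\|_{H^1}$; see \cite[Chapter II]{G}.
\item[(B)] If $\psi\in L^\infty(\T)$, then $\sum_{j\ge0}\widehat\psi(j)z^j\in\bmoa$; see
\cite[Chapter VI]{G}.
\end{itemize}
\smallskip

\noindent A reader who prefers to take \eqref{eqn:carl} for granted, as in \cite{D}, can skip
Section 2: the entire proof then reduces to the identity in Remark 1 of Section 3.

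The second theorem of \cite{D} describes the {\it ideal hulls} of $\cN'$ and $(\cN^+)'$, that
is, the smallest ideal spaces containing them. Its proof relies on a weak factorization theorem
of Aleksandrov and Peller \cite{AP}. We can do without that theorem, and without the restriction
to first derivatives.

\begin{thm}\label{thm:hull}
Let $\cK$ be $\cN$ or $\cN^+$, and let $n\ge1$. Then the ideal hull of $\cK^{(n)}$ is
$\cK\cdot\bmoa^{(n)}$.
\end{thm}

The individual devices we use are not new. Differentiating a multiplier by the product rule, as
in Lemma \ref{lem:rules}, is standard in the theory of Besov spaces; compare
\cite[Section 5.1]{APRSS}, where ratios of multipliers are studied. Lemma \ref{lem:dual} is a
form of the implication ``$\Leftarrow$'' in \eqref{eqn:carl}, and our direct proof of it adapts
the Cauchy--Schwarz step of the Fefferman--Stein duality argument (see \cite{FS} and
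\cite[Chapter VI]{G}). The identity in Section 4 is a variant of a known formula for the
derivatives of a reciprocal \cite{L}.

\section{Preliminaries}

Put $E_0:=H^2$. For $k\ge1$, let $E_k$ be the Bergman space of those $p\in\mathcal H(\D)$ for
which
$$\|p\|_{E_k}^2:=\int_\D|p|^2(1-|z|^2)^{2k-1}dA<\infty.$$
Parseval's identity and the beta integral
\begin{equation}\label{eqn:beta}
\int_\D|z|^{2j}(1-|z|^2)^l\,dA=\frac{j!\,l!}{(j+l+1)!}
\end{equation}
show that, for all $k\ge0$ and with constants depending only on $k$,
\begin{equation}\label{eqn:norm}
\|p\|_{E_k}^2\asymp\sum_{j\ge0}(j+1)^{-2k}|\widehat p(j)|^2.
\end{equation}
Hence differentiation maps $E_k$ boundedly into $E_{k+1}$.

For $n\ge0$, let $M_n$ be the vector space of those $\ph\in\mathcal H(\D)$ for which
$p\mapsto\ph p$ is a bounded map from $E_k$ to $E_{k+n}$ for every $k\ge0$.

\begin{lem}\label{lem:rules}
We have $H^\infty\subset M_0$, $\ M_l\cdot M_n\subset M_{l+n}$ and $M_n'\subset M_{n+1}$.
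\end{lem}

\begin{proof}
The first two inclusions are clear from the definitions. For the third, write
$\ph'p=(\ph p)'-\ph p'$; if $\ph\in M_n$, each term on the right defines a bounded map from
$E_k$ to $E_{k+n+1}$.
\end{proof}

\begin{lem}\label{lem:dual}
If $n\ge1$, then $M_n\subset\bmoa^{(n)}$.
\end{lem}

\begin{proof}
Given $\ph\in M_n$, consider the linear functional
$$L(q):=\frac1{n!}\int_\D\overline\ph\,\bigl[zq'+(n+1)q\bigr](1-|z|^2)^n\,dA,\qquad q\in H^1.$$
Factor $q=p_1p_2$ as in (A). The bracket equals $p_1r_2+p_2r_1$, where
$r_i:=zp_i'+\frac{n+1}2p_i$, and $\|r_i\|_{E_1}\le C\|p_i\|_{H^2}$ by \eqref{eqn:norm}.
Since $n=\frac{2n-1}2+\frac12$, the Cauchy--Schwarz inequality shows that the integral converges
absolutely and that
$$|L(q)|\le\|\ph p_1\|_{E_n}\|r_2\|_{E_1}+\|\ph p_2\|_{E_n}\|r_1\|_{E_1}\le C'\|q\|_{H^1},$$
with $C'$ independent of $q$. As $q\mapsto\zeta^nq$ embeds $H^1$ isometrically in $L^1(\T)$,
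the Hahn--Banach theorem provides a $\psi\in L^\infty(\T)$ with
$$L(q)=\int_\T\zeta^nq(\zeta)\overline{\psi(\zeta)}\,\frac{|d\zeta|}{2\pi},\qquad q\in H^1.$$
Taking $q=z^j$, using \eqref{eqn:beta} and conjugating, we get
$$\frac{j!}{(j+n)!}\,\widehat\ph(j)=\widehat\psi(j+n),\qquad j\ge0.$$
Thus $\ph$ is the $n$th derivative of $\sum_{j\ge0}\widehat\psi(j)z^j$, which lies in $\bmoa$
by (B).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Write $f=u/v$ as in \eqref{eqn:quot}, with $v$ outer if $f\in\cN^+$, and put
$\ph_n:=v^{n+1}f^{(n)}$ for $n\ge0$. By the product rule,
\begin{equation}\label{eqn:rec}
\ph_0=u,\qquad\ph_{n+1}=v\ph_n'-(n+1)v'\ph_n.
\end{equation}
Since $u,v\in M_0$ and $v'\in M_1$, Lemma \ref{lem:rules} and induction give $\ph_n\in M_n$
for all $n$. For $n\ge1$, Lemma \ref{lem:dual} then yields $\ph_n=h^{(n)}$ with $h\in\bmoa$.
So $f^{(n)}=gh^{(n)}$, where $g:=v^{-n-1}$ is a zero-free function in $\cN$, and is an outer
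function in $\cN^+$ when $v$ is outer.\qed

\medskip\noindent{\it Remark 1.}
If \eqref{eqn:carl} is assumed, then each $\bmoa^{(n)}$ with $n\ge1$ is plainly an ideal space,
and no lemma is required. Indeed, $\ph_1=vu'-uv'$ lies in $\bmoa'$, and \eqref{eqn:rec},
rewritten as
$$\ph_{n+1}=(n+2)\,v\ph_n'-(n+1)\,(v\ph_n)',$$
shows that $\ph_n\in\bmoa^{(n)}$ implies $\ph_{n+1}\in\bmoa^{(n+1)}$.

\medskip\noindent{\it Remark 2.}
The recursion \eqref{eqn:rec} involves no division, so it gives $\ph_n\in M_n$ even when
$v\not\equiv0$ has zeros. The meromorphic version noted in \cite{D} is therefore covered too.
In particular, if $f=F/I$ with $F\in\cN^+$ and $I$ inner, we take $v=Iv_0$ with $v_0$ outer and
obtain $g=G/I^{n+1}$, where $G=v_0^{-n-1}$ is outer.

\section{Proof of Theorem \ref{thm:hull}}

Call $v\in H^\infty$ a {\it denominator} if it is zero-free (when $\cK=\cN$) or outer (when
$\cK=\cN^+$). Let $Y$ be the set of quotients $\ph/v$, with $\ph\in M_n$ and $v$ a denominator.
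Products of denominators are denominators, and $M_n$ is an ideal space by
Lemma \ref{lem:rules}. Hence $Y$ is a vector space with $\cK\cdot Y\subset Y$. We saw in
Section 3 that $\cK^{(n)}\subset Y$. Together with Lemma \ref{lem:dual} and the inclusion
$\bmoa\subset\cK$, this gives
$$Y\subset\cK\cdot\bmoa^{(n)}\subset\cK\cdot\cK^{(n)}\subset\cK\cdot Y\subset Y.$$
All these sets therefore coincide, and they form an ideal space containing $\cK^{(n)}$.

Now let $X$ be any ideal space containing $\cK^{(n)}$. We must show that $gf^{(n)}\in X$
whenever $f,g\in\cK$. Write $g=u/v$, with $u\in H^\infty$ and $v$ a denominator. For fixed
$z\in\D$, the function
$$w\mapsto f(w)\left(1-\frac{v(z)}{v(w)}\right)^{n+1}$$
vanishes to order at least $n+1$ at $w=z$, so its $n$th derivative is zero there. By the
binomial theorem, this says that
$$\sum_{k=0}^{n+1}(-1)^k\binom{n+1}{k}v^k\left(f/v^k\right)^{(n)}=0.$$
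Isolating the term with $k=0$ and multiplying by $u/v$, we find
$$gf^{(n)}=\sum_{k=1}^{n+1}(-1)^{k-1}\binom{n+1}{k}uv^{k-1}\left(f/v^k\right)^{(n)}.$$
Here $uv^{k-1}\in H^\infty$ and $f/v^k\in\cK$. Every summand thus belongs to $X$, and so does
$gf^{(n)}$.\qed

\end{document}
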